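\documentclass[11pt,reqno,a4paper,oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assume}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\R}{\mathbf{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
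\newcommand{\EX}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\bc}{\bm{c}}
\newcommand{\bp}{\bm{p}}
\newcommand{\bq}{\bm{q}}
\newcommand{\bx}{\bm{x}}
\newcommand{\bX}{\bm{X}}
\newcommand{\bY}{\bm{Y}}
\newcommand{\bZ}{\bm{Z}}
\newcommand{\bQ}{\bm{Q}}
\newcommand{\bpi}{\bm{\pi}}

\title[Free energy limits without well-prepared data]{Free energy limits for McKean--Vlasov equations on discrete spaces without well-prepared data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Erbar, Fathi, Laschos and Schlichting proved that the free energy of a mean-field particle system on a finite set converges to that of the McKean--Vlasov equation, provided the initial data are well-prepared. We remove this hypothesis and determine all limits of the free energy and of its dissipation. They are given by an explicit formula involving a backward martingale in the simplex, and every such martingale occurs. If the jump rates converge at speed $N^{-1/2}$ or faster, the distance between the set of $N$-particle energy curves and the set of limits has exact order $N^{-1/2}$.
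\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the free energy of particle approximations to the McKean--Vlasov equation
\begin{equation}\label{e:MV}
  \dot c(t)=c(t)Q(c(t))
\end{equation}
on a finite set $\cX$. For rates of Gibbs type, Erbar, Fathi, Laschos and Schlichting \cite{EFLS} identified \eqref{e:MV} as the gradient flow of a free energy $\cF$, and they derived this structure from that of $N$ particles in mean-field interaction.

Their main result \cite[Theorem 3.10]{EFLS} is the following. Let $E^N(t)$ be the relative entropy per particle of the system with respect to its Gibbs measure. Suppose that the law of the initial empirical measure converges to $\CC(0)$, and let $\CC(t)$ be the image of $\CC(0)$ under the flow of \eqref{e:MV}. Suppose also that the data are \emph{well-prepared}, which means that
\begin{equation}\label{e:wp}
  E^N(t)\longrightarrow\int\cF\,d\CC(t)-\min\cF
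\end{equation}
holds for $t=0$. Then the law of the empirical measure converges to $\CC(t)$, and \eqref{e:wp} holds, for all $t>0$.

This hypothesis excludes very simple initial data. It fails, for instance, for all deterministic configurations whose empirical measures converge to something other than a point mass. The empirical measure converges without it, by the law of large numbers of Kurtz \cite{Kurtz}. The question is what happens to the free energy.

We answer this question for arbitrary initial data. The limit points of $E^N$ are exactly the curves
\begin{equation}\label{e:intro}
  E_m(t)=\int\cF\,d\CC(t)-\min\cF+\int_t^\infty\EX\Big[\cI\big(m_rP^\mu_r\,\big|\,c^\mu(r)\big)-\cI\big(c^\mu(r)\,\big|\,c^\mu(r)\big)\Big]\,dr .
\end{equation}
Here $c^\mu$ solves \eqref{e:MV} with a random initial value $\mu$ of law $\CC(0)$, $P^\mu_r$ is the transition matrix of a tagged particle, and $\cI(\rho\,|\,\nu)$ is the Fisher information of $\rho$ for the rates $Q(\nu)$. The parameter $(m_r)_{r\ge0}$ is an arbitrary backward martingale in $\cP(\cX)$ whose conditional mean given $\mu$ is $\mu$. Well-prepared data correspond to $m_r\equiv\mu$. Whenever the energy converges, its dissipation converges strongly in $L^1(0,T)$.

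The description is quantitative. Let $\eps_N$ be the distance between the jump rates of the particles and $Q$. In $C([0,T])$, the Hausdorff distance between the set of all $N$-particle energy curves and the set of all curves \eqref{e:intro} is $O(N^{-1/2}+\eps_N)$. For \emph{every} model with $\eps_N=O(N^{-1/2})$, which covers Glauber and Metropolis dynamics, it is of exact order $N^{-1/2}$. These statements form Theorem~\ref{thm:main}.

We call the last term of \eqref{e:intro} the \emph{excess}. We find the exact range of its value at time $t$ given its initial value (Proposition~\ref{prop:range}). We also show that its $N$-particle analogue decays exponentially, up to an error $O(N^{-1/2}+\eps_N)$ that is uniform in time, even in the presence of phase transitions (Corollary~\ref{cor:decay}). The theorem of \cite{EFLS} follows, with an optimal rate and with a converse (Corollary~\ref{cor:wp} and Example~\ref{ex:wp}).

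\subsection{Well-prepared data and convergence of gradient flows}

The proof in \cite{EFLS} applies the method of Sandier and Serfaty \cite{SS} to the gradient structures of Maas \cite{Maas} and Mielke \cite{Mielke}. This method passes to the limit in the energy-dissipation identity by lower semicontinuity. The initial energy enters that identity with the opposite sign, so its convergence has to be assumed. The scheme has since been developed for chemical reaction networks \cite{MM}, for population dynamics \cite{HT} and for irreversible exchange dynamics \cite{HLS}. There too, convergence of the energy is propagated from the initial time.

Rates are known for chaotic initial data. Lim and Zhang \cite{LZ} bound the relative entropy per particle with respect to the tensorized mean-field solution by $O(1/N)$, for factorized data and under a second order condition on the rates. Cohen and Huffman \cite{CH} obtain rates of convergence to the nonlinear chain that are uniform in time. On a finite set, Gottlieb \cite{Gottlieb} showed that the entropy per particle of an exchangeable chaotic sequence always converges, so such data are well-prepared. To our knowledge, the limit of the free energy for ill-prepared data has not been identified before.

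\subsection{Entropy of noisy configurations}

For independent particles, we are asking which entropies a law on $\cX^N$ can have after passing through a family of memoryless channels. This is the entropy characterization problem of information theory. It was solved for two channels by K\"orner and Marton \cite{KM}; see \cite[Chapter 15]{CK} and \cite{GW}. The upper bound in Proposition~\ref{prop:range} is a mean-field version of the inequalities of Wyner and Ziv \cite{WZ} and of Witsenhausen and Wyner \cite{WW}. We need a solution for a continuum of successively degraded channels, which we have not found in the literature.

Our argument builds on several known ideas. The derivative of the entropy is expressed through the law of one particle given all others, as in the generalized area theorem of M\'easson, Montanari, Richardson and Urbanke \cite{MMRU}. The initial data realizing a given limit are superposition codes in the sense of Cover \cite{Cover}, which we analyze by a soft covering argument \cite{Hayashi,Cuff}. An envelope formula (Lemma~\ref{lem:envelope}) shows that these two constructions match at all times simultaneously. To handle the interaction, we use the observation of Polyanskiy and Wu \cite{PW} that entropy is Lipschitz in transport distance among measures with Lipschitz log-density.

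\subsection{Outline}

Section~\ref{S:limit} introduces the curves \eqref{e:intro}. Section~\ref{S:particles} relates them to the particle system and ends with the main theorem. The construction of initial data with a prescribed limit is carried out in Section~\ref{S:realize}, and optimality is treated in Section~\ref{S:sharp}. Appendices~\ref{S:fluct} and~\ref{S:max} contain two auxiliary estimates.

\section{Limit energies of mean-field systems on discrete spaces}\label{S:limit}

This section deals with the limit objects only. We fix the model in Section~\ref{S:setting}, attach an energy to each backward martingale in Section~\ref{S:mart}, and prove a compactness property in Section~\ref{S:compact}.

\subsection{Discrete setting}\label{S:setting}

Let $\cX$ have $d\ge2$ elements. Measures are row vectors, and $|\cdot|$ is the Euclidean norm. On any finite set we write $S(p)=-\sum p\log p$ and $\cH(p\,|\,q)=\sum p\log(p/q)$. We put $\ell(t):=1+\log_+(1/t)$ for $t>0$.

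As in \cite{EFLS}, let $U\in C^2(\cP(\cX))$, $H_x=\partial_{\mu_x}U$ and $\pi_x(\mu)\propto e^{-H_x(\mu)}$. For $\mu\in\cP(\cX)$, let $Q(\mu)$ be an irreducible rate matrix that is reversible for $\pi(\mu)$ and Lipschitz in $\mu$. Its set of positive entries may depend on $\mu$. Set
\[
  \cF:=U-S,\qquad \cF_0:=\min\cF,\qquad \FF(\MM):=\int\cF\,d\MM\quad\text{for }\MM\in\cP(\cP(\cX)).
\]
Constants $C$ depend only on the model, never on $N$ or on initial data. Constants $C_T$ may also depend on a time horizon $T$.

Let $c^\mu$ solve \eqref{e:MV} with $c^\mu(0)=\mu$, and define $P^\mu_t$ by $\partial_tP^\mu_t=P^\mu_tQ(c^\mu(t))$ and $P_0^\mu=\mathrm{Id}$. Then $\mu P^\mu_t=c^\mu(t)$ and $P^\mu_{s+t}=P^\mu_sP_t^{c^\mu(s)}$. If $\mu$ has law $\CC(0)$, we write $\CC(t)$ for the law of $c^\mu(t)$. This is the solution of the Liouville equation of \cite[Section 2.6]{EFLS}.

For $\rho,\nu\in\cP(\cX)$, define
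\[
  \sigma(\rho\,|\,\nu):=\sum_{x\ne y}\rho_xQ_{xy}(\nu)\log\frac{\rho_x}{\rho_y},
  \qquad
  \cI(\rho\,|\,\nu):=\sigma(\rho\,|\,\nu)-\langle\rho Q(\nu),H(\nu)\rangle ,
\]
where terms with $\rho_xQ_{xy}(\nu)=0$ are zero. By irreducibility, both quantities are $+\infty$ unless $\rho$ is strictly positive. Both are convex in $\rho$. The second is the Fisher information of $\rho$ for the chain $Q(\nu)$, and $\cI(\nu):=\cI(\nu\,|\,\nu)$ is the Fisher information of \cite{EFLS}. For $t>0$,
\begin{equation}\label{e:dS}
  \frac{d}{dt}S(\rho P^\mu_t)=\sigma\big(\rho P^\mu_t\,\big|\,c^\mu(t)\big),\qquad \frac{d}{dt}\cF(c^\mu(t))=-\cI(c^\mu(t)).
\end{equation}
We also use that, for every stochastic matrix $P$,
\begin{equation}\label{e:convex}
  \rho\mapsto S(\rho P)-S(\rho)\quad\text{is convex.}
\end{equation}
Indeed, the gap in Jensen's inequality at $\bar\rho=\sum_k w_k\rho^k$ is $\sum_kw_k[\cH(\rho^k|\bar\rho)-\cH(\rho^kP|\bar\rho P)]$, which is nonnegative by the data processing inequality.

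For $\eta\in[0,1]$, let $P^{\mu,\eta}_t$ be defined like $P^\mu_t$, but with all off-diagonal rates increased by $\eta$.

\begin{lemma}\label{lem:positive}
There is $a\in(0,1/d)$ such that $P_t^{\mu,\eta}(x,y)\ge a\min\{t,1\}^{d-1}$ for all $\mu,\eta,t,x,y$. With $\lambda:=1-ad$, we have
\begin{equation}\label{e:doeblin}
  \cH\big(\rho P^\mu_t\,\big|\,c^\mu(t)\big)\le\lambda^{\lfloor t\rfloor}\,\cH(\rho\,|\,\mu).
\end{equation}
\end{lemma}

\begin{proof}
By continuity and compactness, there is $q_0>0$ such that the directed graph $\{(x,y):Q_{xy}(\mu)>2q_0\}$ is strongly connected for every $\mu$. Choose $t_0\in(0,1]$, independent of $\mu$, such that the entries of $Q(c^\mu(s))$ vary by at most $q_0$ on $[0,t_0]$. For $t\le t_0$, following a path of length $k\le d-1$ from $x$ to $y$ in this graph gives $P_t^{\mu,\eta}(x,y)\ge e^{-C}(q_0t)^k/k!$. For $t>t_0$, apply this bound to the last $t_0$ units of time.

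It follows that $P_1^\nu=(1-\lambda)\Pi+\lambda P'$, where $\Pi$ has all entries $1/d$ and $P'$ is stochastic. By joint convexity and data processing, $P_1^\nu$ contracts relative entropy by the factor $\lambda$. Iterating gives \eqref{e:doeblin}.
\end{proof}

\subsection{Backward martingales and their energies}\label{S:mart}

\begin{definition}[Limit energies]\label{def:mart}
Let $\MM\in\cP(\cP(\cX))$. A \emph{backward martingale over $\MM$} is a family $m=(\mu,(m_s)_{s\ge0})$ of $\cP(\cX)$-valued random variables such that $\mu$ has law $\MM$ and
\begin{equation}\label{e:mart}
  \EX[m_s\,|\,\mu]=\mu,\qquad \EX[m_s\,|\,\mu,(m_r)_{r\ge t}]=m_t\qquad\text{for }0\le s\le t .
\end{equation}
We write $m\in\cM(\MM)$ and set
\begin{align*}
  J(s,t)&:=\EX\,\cH\big(m_sP^\mu_t\,\big|\,c^\mu(t)\big)=\EX\big[S(c^\mu(t))-S(m_sP_t^\mu)\big],&&t\ge0,\\
  j(s,t)&:=\EX\big[\cI\big(m_sP^\mu_t\,\big|\,c^\mu(t)\big)-\cI(c^\mu(t))\big],&&t>0 .
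\end{align*}
With $\CC(0)=\MM$, the \emph{excess} and the \emph{energy} of $m$ are
\[
  D_m(t):=\int_t^\infty j(r,r)\,dr,\qquad E_m(t):=\FF(\CC(t))-\cF_0+D_m(t).
\]
\end{definition}

The next lemma writes $D_m$ as an upper envelope of the curves $J(s,\cdot)$, each shifted by a constant. These constants will determine the size of the codes in Section~\ref{S:realize}.

\begin{lemma}[Envelope formula]\label{lem:envelope}
The function $j$ is nonincreasing in $s$ and satisfies $0\le j(s,t)\le C\ell(t)$ and $J(s,t)=\int_t^\infty j(s,r)\,dr$. The function $R(s):=J(s,s)-D_m(s)$ is nonnegative and nonincreasing, and
\begin{equation}\label{e:envelope}
  D_m(t)=\max_{s\ge0}\big\{J(s,t)-R(s)\big\},
\end{equation}
where the maximum is attained at $s=t$. Moreover,
\begin{equation}\label{e:Ddecay}
  0\le D_m(t)\le\lambda^{\lfloor t\rfloor}D_m(0)\le\lambda^{\lfloor t\rfloor}\log d .
\end{equation}
\end{lemma}

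\begin{proof}
Since $\cI-\sigma$ is linear in its first argument, we may replace $\cI$ by $\sigma$ in the definition of $j$. Conditional Jensen's inequality gives the monotonicity and the sign of $j$, and Lemma~\ref{lem:positive} gives the upper bound. As $j$ is also continuous in $t$, it is jointly measurable. By \eqref{e:dS} we have $\partial_tJ=-j$. By \eqref{e:doeblin} we have $J(s,t)\le\lambda^{\lfloor t\rfloor}J(s,0)\le\lambda^{\lfloor t\rfloor}\log d$. The integral formula for $J$ follows.

Consequently $R(s)=\int_s^\infty[j(s,r)-j(r,r)]\,dr$. The integrand is nonnegative and nonincreasing in $s$, and hence so is $R$. Next,
\[
  D_m(t)-\big(J(s,t)-R(s)\big)=\int_t^s\big[j(r,r)-j(s,r)\big]\,dr .
\]
This is nonnegative both for $s\ge t$ and for $s\le t$, which proves \eqref{e:envelope}. Finally, $D_m(0)\le J(0,0)\le\log d$, and since $R\ge0$,
\[
  D_m(t)=J(t,t)-R(t)\le\lambda^{\lfloor t\rfloor}\big(J(t,0)-R(t)\big)\le\lambda^{\lfloor t\rfloor}D_m(0).\qedhere
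\]
\end{proof}

In particular $E_m$ is absolutely continuous on each $[0,T]$, and for almost every $t$,
\begin{equation}\label{e:dE}
  -\dot E_m(t)=\EX\,\cI\big(m_tP_t^\mu\,\big|\,c^\mu(t)\big),\qquad |\dot E_m(t)|\le C\ell(t).
\end{equation}

\begin{example}\label{ex:mart}
For $m_s\equiv\mu$ the excess vanishes. For a constant martingale $m_s\equiv\rho$ it equals $\EX\,\cH(\rho P_t^\mu\,|\,c^\mu(t))$. Now let $\xi\in\cX$ have conditional law $\mu$ given $\mu$, and put
\[
  \Theta(t):=\EX\,\cH\big(\delta_\xi P^\mu_t\,\big|\,c^\mu(t)\big),\qquad\text{so that}\quad\Theta(0)=\int S\,d\MM .
\]
Let $\tau$ be a random time independent of $(\mu,\xi)$. Set $m_s=\delta_\xi$ for $s<\tau$ and $m_s=\mu$ for $s\ge\tau$. Then $J(s,t)=\PP[\tau>s]\,\Theta(t)$, and hence
\begin{equation}\label{e:kink}
  D_m(t)=\EX\big(\Theta(t)-\Theta(\tau)\big)_+ .
\end{equation}
Thus the excess can vanish in finite time, and the dissipation can jump.
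\end{example}

\subsection{Compactness}\label{S:compact}

By the \emph{law} of $m$ we mean the joint law of $\mu$ and the $m_s$ with rational $s$. It lives on a countable product of simplices. Let $\mathfrak M$ be the set of all these laws, over all $\MM$, with the weak topology.

\begin{lemma}\label{lem:compact}
The set $\mathfrak M$ is compact and convex. For each of its elements, almost every conditional law given $\mu$ lies in $\mathfrak M$. The curves $D_m$ and $E_m$ are affine functions of the law of $m$. They depend continuously on it, $D_m$ uniformly on $[0,\infty)$ and $E_m$ locally uniformly.
\end{lemma}

\begin{proof}
A family satisfying \eqref{e:mart} at rational times extends to all times: let $m_s$ be the conditional expectation of $m_0$ given $\mu$ and the $m_r$ with rational $r\ge s$. Hence $\mathfrak M$ is described by the linear conditions
\[
  \EX[(m_s-\mu)g(\mu)]=0,\qquad \EX[(m_s-m_t)g(\mu)g'(m_{r_1},\dots,m_{r_k})]=0,
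\]
where $s\le t\le r_1,\dots,r_k$ are rational and $g,g'$ run through countable dense sets of continuous functions. This proves the first two claims.

Since $\EX|m_s-m_t|^2=\EX|m_s|^2-\EX|m_t|^2$ for $s\le t$, the map $s\mapsto m_s$ is continuous in $L^2$ outside a countable set. If $t>0$ is a continuity point, then $j(s,t)\to j(t,t)$ as $s\to t$. Taking $s$ rational, we see that $D_m$ is an affine function of the law.

Suppose that the laws of $m^n$ converge to that of $m$. Then $j^n(s,t)\to j(s,t)$ for rational $s$ and all $t>0$. Monotonicity in $s$ gives $j^n(t,t)\to j(t,t)$ at every continuity point $t>0$ of $m$. By dominated convergence and \eqref{e:Ddecay}, $D_{m^n}\to D_m$ uniformly. The term $\FF(\CC(t))$ is affine in $\MM$, and it converges locally uniformly because $(\mu,t)\mapsto\cF(c^\mu(t))$ is continuous.
\end{proof}

\section{From particle systems to limit energies}\label{S:particles}

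We now attach a backward martingale to every initial law of the particle system and show that it governs the free energy.

\begin{notation}
Bold letters refer to $\cX^N$. The configuration $\bx^{i;y}$ is $\bx$ with its $i$-th coordinate replaced by $y$, and $\bx^{-i}$ is $\bx$ with that coordinate deleted. The empirical measure $L^N(\bx)=\frac1N\sum_i\delta_{x_i}$ takes values in a set $\cP_N(\cX)$ with at most $(N+1)^d$ elements. For $f:\cX^N\to\R$ we put $\Lip f:=\max_{\bx,i,y}|f(\bx^{i;y})-f(\bx)|$. For random variables, $S(\,\cdot\,|\,\cdot\,)$ is conditional entropy.
\end{notation}

In the particle system, $\bx$ jumps to $\bx^{i;y}$ at rate $Q^N_{x_iy}(L^N(\bx))$ for $y\ne x_i$. We write $\bQ^N$ for the rate matrix, $\bX_t$ for the process, and $L_t:=L^N(\bX_t)$. The law of $\bX_t$ solves
\begin{equation}\label{e:master}
  \dot{\bc}^N(t)=\bc^N(t)\bQ^N .
\end{equation}

\begin{assume}\label{ass}
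The matrix $\bQ^N$ is irreducible, and
\[
  \eps_N:=\max\big\{|Q^N_{xy}(\nu)-Q_{xy}(\nu)|:\ x\ne y,\ \nu\in\cP_N(\cX),\ \nu_x>0\big\}\longrightarrow0 .
\]
\end{assume}

This assumption is in force from now on, and we set $\eta_N:=N^{-1/2}+\eps_N$. It expresses the uniform convergence of the rates used in \cite[Lemma 3.2 and Proposition 3.8]{EFLS}. For the Glauber and Metropolis rates considered there, $\eps_N=O(1/N)$.

Let $\bpi^N(\bx)=Z_N^{-1}e^{-NU(L^N(\bx))}$ be the Gibbs measure. The \emph{energy} and the \emph{excess} of a solution to \eqref{e:master} are
\[
  E^N(t):=\frac1N\cH\big(\bc^N(t)\,\big|\,\bpi^N\big),\qquad D^N(t):=E^N(t)-\FF\big(L^N_\#\bc^N(t)\big)+\cF_0 .
\]
When $\bQ^N$ is reversible for $\bpi^N$, as in \cite{EFLS}, the dissipation $-N\dot E^N$ equals both the Fisher information and the squared metric derivative of $\bc^N$. Our proofs do not use this reversibility.

Each $\nu\in\cP_N(\cX)$ is the empirical measure of between $(N+1)^{-d}e^{NS(\nu)}$ and $e^{NS(\nu)}$ configurations \cite[Chapter 2]{CK}. Hence $z_N:=\frac1N\log Z_N+\cF_0$ satisfies $|z_N|\le C\log(N+1)/N$, and
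\begin{equation}\label{e:split}
  E^N(t)=\EX\,U(L_t)-\frac1NS(\bc^N(t))-\cF_0+z_N .
\end{equation}
The same counting shows that $ND^N$ equals, up to $O(\log N)$, the relative entropy of $\bc^N$ with respect to its symmetrization. The excess therefore measures the information carried by the labels of the particles. We will also use that every convex combination of $n$ laws satisfies
\begin{equation}\label{e:mix}
  0\le\sum_{k=1}^nw_k\,\cH(\bp_k\,|\,\bpi^N)-\cH\Big(\sum_{k=1}^nw_k\bp_k\,\Big|\,\bpi^N\Big)\le\log n .
\end{equation}

\subsection{Comparison with independent particles}

Since entries of $Q$ may vanish, the interacting dynamics need not be absolutely continuous with respect to the independent one. We therefore compare both with independent particles whose rates are slightly increased.

\begin{proposition}\label{prop:compare}
Let $\bc^N$ solve \eqref{e:master}, let $\mu\in\cP(\cX)$, and put
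\[
  \eta:=\min\big\{1,\ \eta_N+(\EX|L_0-\mu|^2)^{1/2}\big\}.
\]
\begin{enumerate}[(i)]
\item For $0<t\le T$, the measure $\bq:=\bc^N(0)(P_t^{\mu,\eta})^{\otimes N}$ satisfies $\Lip(\log\bq)\le C\ell(t)$ and
\[
  \cH\big(\bc^N(t+h)\,\big|\,\bq\big)\le C_TN\Big(t\eta+\frac{h^2}{t}\Big)\qquad\text{for }|h|\le\min\{t/2,\eta\}.
\]
\item For $0\le t\le T$, the measure $\bar{\bc}(t):=\bc^N(0)(P^\mu_t)^{\otimes N}$ satisfies
\[
  \frac1N\big|S(\bc^N(t))-S(\bar{\bc}(t))\big|+\Big|E^N(t)-U(c^\mu(t))+\frac1NS(\bar{\bc}(t))+\cF_0\Big|\le C_T\eta .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By Lemma~\ref{lem:positive}, $\bq$ is a mixture of product measures whose factors have all entries at least $a\min\{t,1\}^{d-1}$. This gives the Lipschitz bound.

Let $\theta=h/t$ and $\bY_s=\bX_{(1+\theta)s}$. For $y\ne Y^i_s$ put
\[
  r^i_y(s):=Q^N_{Y^i_sy}(L^N(\bY_s)),\qquad \tilde r^i_y(s):=Q_{Y^i_sy}(c^\mu(s))+\eta .
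\]
For $s\le t$ we have $|\theta s|\le\eta$. Hence Lemma~\ref{lem:fluct} and the Lipschitz continuity of $Q$ and $c^\mu$ give
\begin{equation}\label{e:rates}
  \EX\sum_{y}|r^i_y(s)-\tilde r^i_y(s)|^2\le C_T\eta^2 .
\end{equation}
(If $\eta=1$, this holds because the rates are bounded.)

The process $\bY$ has rates $(1+\theta)r^i_y$. By Girsanov's formula for jump processes \cite[Appendix 1]{KL}, the relative entropy of its law on $[0,t]$, with respect to the process with the same initial law and rates $\tilde r^i_y$, is
\[
  \EX\int_0^t\sum_{i,y}\Psi\big((1+\theta)r^i_y,\tilde r^i_y\big)\,ds,\qquad \Psi(u,v):=u\log\frac uv-u+v\le\frac{(u-v)^2}{v}.
\]
Since $\tilde r^i_y\ge\eta$, each summand is at most $8(r^i_y-\tilde r^i_y)^2/\eta+2\theta^2\tilde r^i_y$. By \eqref{e:rates}, the total is at most $C_TNt(\eta+\theta^2)$. Passing to the marginals at time $t$ proves (i).

(ii) For the first term we may assume $t>0$. Take $h=0$ and $f=-\log\bq$. Let $f_s(\bx)$ be the expectation of $f$ at time $t$ for independent particles with the increased rates, started from $\bx$ at time $s$. Their transition kernel is a product, so $\Lip f_s\le\Lip f\le C\ell(t)$. Since $\EX f_0(\bX_0)=S(\bq)$, the backward equation for $f_s$ gives
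\[
  \EX f(\bX_t)-S(\bq)=\EX\int_0^t\sum_{i,y}(r^i_y-\tilde r^i_y)\big(f_s(\bX_s^{i;y})-f_s(\bX_s)\big)\,ds .
\]
By \eqref{e:rates}, this is at most $C_TNt\ell(t)\eta\le C_TN\eta$ in absolute value. Moreover $S(\bc^N(t))=\EX f(\bX_t)-\cH(\bc^N(t)\,|\,\bq)$. With (i), we obtain $|S(\bc^N(t))-S(\bq)|\le C_TN\eta$.

The only property of the rates $r^i_y$ used here is \eqref{e:rates}. It also holds for independent particles with rates $Q(c^\mu(s))$, so $|S(\bar{\bc}(t))-S(\bq)|\le C_TN\eta$ as well. This bounds the first term in (ii). The bound on the second follows from \eqref{e:split} and Lemma~\ref{lem:fluct}.
\end{proof}

\subsection{The martingale of an initial law}

Let $\bar{\bX}_0$ have law $\bc^N(0)$ and put $\mu:=L^N(\bar{\bX}_0)$. Given $\bar{\bX}_0$, let the coordinates of $\bar{\bX}_t$ move independently with rates $Q(c^\mu(t))$. Let $\iota$ be an independent uniform index in $\{1,\dots,N\}$, and define
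\begin{equation}\label{e:mN}
  m^N_s:=\Law\big(\bar X_0^\iota\,\big|\,\mu,\iota,\bar{\bX}_s^{-\iota}\big).
\end{equation}
Thus $m^N_s$ is what the other particles at time $s$ reveal about the starting point of a tagged one.

\begin{proposition}[Approximation by a limit energy]\label{prop:approx}
The family $m^N=(\mu,(m_s^N)_{s\geq0})$ belongs to $\cM(L^N_\#\bc^N(0))$, and
\[
  |E^N(t)-E_{m^N}(t)|+|D^N(t)-D_{m^N}(t)|\le C_T\eta_N\qquad\text{for all }t\in[0,T].
\]
\end{proposition}

\begin{proof}
Given $\mu$, $\iota$ and $\bar{\bX}_s^{-\iota}$, the future $(\bar{\bX}_r^{-\iota})_{r\ge s}$ is independent of $\bar X_0^\iota$. So $m_s^N$ is the conditional law of $\bar X_0^\iota$ given $\mu$, $\iota$ and $(\bar{\bX}_r^{-\iota})_{r\ge s}$, and the corresponding $\sigma$-fields decrease in $s$. Also $\Law(\bar X^\iota_0\,|\,\mu)=\mu$. This proves \eqref{e:mart}.

We claim that, exactly,
\begin{equation}\label{e:exact}
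  D_{m^N}(t)=\bar D(t):=\EX\,S(c^\mu(t))-\frac1NS(\bar{\bX}_t\,|\,\mu).
\end{equation}
Given $\mu$ and $\bar X_0^i$, the path of particle $i$ is independent of the other paths. Hence $\Law(\bar X^\iota_t\,|\,\mu,\iota,\bar{\bX}_t^{-\iota})=m^N_tP_t^\mu$. Let $\bp_t$ be the law of $\bar{\bX}_t$ given $\mu$. For $t>0$,
\[
  \frac{d}{dt}S(\bar{\bX}_t\,|\,\mu)=\EX\sum_{i=1}^N\sum_{\bx}\sum_{y\ne x_i}\bp_t(\bx)\,Q_{x_iy}(c^\mu(t))\log\frac{\bp_t(\bx)}{\bp_t(\bx^{i;y})}
  =N\,\EX\,\sigma\big(m_t^NP_t^\mu\,\big|\,c^\mu(t)\big).
\]
By \eqref{e:dS}, the derivative of $\bar D$ is therefore $-j(t,t)$. The chain rule for entropy and the concavity of $S$ give
\[
  \sum_iS(\bar X^i_t\,|\,\mu,\bar{\bX}_t^{-i})\le S(\bar{\bX}_t\,|\,\mu)\le\sum_iS(\bar X_t^i\,|\,\mu)\le N\,\EX\,S(c^\mu(t)).
\]
This says that $0\le\bar D(t)\le J(t,t)$, so $\bar D(t)\to0$ as $t\to\infty$. Since $\bar D$ is continuous at $0$, \eqref{e:exact} follows.

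By \eqref{e:exact}, $E_{m^N}(t)=\EX\,U(c^\mu(t))-\frac1NS(\bar{\bX}_t\,|\,\mu)-\cF_0$. Apply Proposition~\ref{prop:compare}(ii) to $\bX$ conditioned on each value of $L_0$, with $\mu$ equal to that value. Averaging and using \eqref{e:mix} with $n\le(N+1)^d$ gives the bound on $E^N-E_{m^N}$.

For the excess, it remains to bound $\EX|\cF(L_t)-\cF(c^{L_0}(t))|$. The difference quotients of the concave function $-u\log u$ between $v\in(0,1]$ and any other point of $[0,1]$ lie in $[-1,-\log v]$. Hence Lemma~\ref{lem:positive} gives $|\cF(L_t)-\cF(c^{L_0}(t))|\le C\ell(t)|L_t-c^{L_0}(t)|$ for $t>0$. By Lemma~\ref{lem:fluct}, the expectation is at most $C_T\ell(t)\sqrt t\,\eta_N\le C_T\eta_N$.
\end{proof}

\begin{corollary}[Decay of the excess]\label{cor:decay}
Every solution to \eqref{e:master} satisfies
\[
  -C\eta_N\le D^N(t)\le\lambda^{\lfloor t\rfloor}D^N(0)+C\eta_N\qquad\text{for all }t\ge0 .
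\]
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:approx} with $T=1$ to the solution restarted at an integer time $k$. By \eqref{e:Ddecay}, we get $-C\eta_N\le D^N(k+s)\le\lambda^{\lfloor s\rfloor}D^N(k)+C\eta_N$ for $s\in[0,1]$. Iterate and sum the geometric series.
\end{proof}

\subsection{Convergence of the dissipation}

For ill-prepared data, the lower bound on the Fisher information proved in \cite{EFLS} is not attained in general. The next proof provides a bound that is.

\begin{proposition}\label{prop:diss}
Suppose that $L^N_\#\bc^N(0)\rightharpoonup\CC(0)$, and that $E^N\to E_m$ pointwise on $[0,\infty)$ for some $m\in\cM(\CC(0))$. Then $\dot E^N\to\dot E_m$ in $L^1(0,T)$ for every $T$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:fluct}, the law of $L_t$ converges to $\CC(t)$. Therefore
\[
  \frac{d}{dt}\EX\,U(L_t)=\EX\langle L_tQ(L_t),H(L_t)\rangle+O(\eta_N)\longrightarrow\frac{d}{dt}\int U\,d\CC(t)
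\]
pointwise and boundedly. By \eqref{e:split}, it remains to treat $s_N(t):=\frac1NS(\bc^N(t))$, which converges pointwise to a locally absolutely continuous function $s_\infty$. Fix $t>0$, write $\bX=\bX_t$, and let $\rho^i:=\Law(X^i\,|\,\bX^{-i})$. Then
\begin{equation}\label{e:dsN}
  \dot s_N(t)=\frac1N\sum_i\EX\sum_{x\ne y}\rho^i_x\,Q^N_{xy}\big(L^N(\bX^{i;x})\big)\log\frac{\rho^i_x}{\rho^i_y}\ \ge\ -C .
\end{equation}
We will show that $\liminf_N\dot s_N(t)\ge\dot s_\infty(t)$ wherever $s_\infty$ is differentiable. Then $(\dot s_\infty-\dot s_N)_+\to0$ in $L^1(0,T)$ by dominated convergence. Since also $\int_0^T(\dot s_\infty-\dot s_N)\,dt\to0$, the proposition follows.

Pass to a subsequence that realizes the $\liminf$ and along which $(\rho^\iota,L_t)$, with $\iota$ an independent uniform index, converges in law to some $(\rho,\nu)$. The function $(\rho,q)\mapsto q\rho_x\log(\rho_x/\rho_y)$ is lower semicontinuous and bounded below on $\cP(\cX)\times[0,C]$. Hence \eqref{e:dsN} gives
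\begin{equation}\label{e:lsc}
  \liminf_N\dot s_N(t)\ge\EX\,\sigma(\rho\,|\,\nu).
\end{equation}

To bound the increments of $s_\infty$, we cannot condition on $L_t$, because $L_t$ and $\bX^{-i}$ determine $X^i$. We use a small sample instead. Let $n=\lceil\sqrt N\rceil$. There is a set $A$ of $n$ indices such that the empirical measure $\hat\nu$ of $\bX^A=(X^i)_{i\in A}$ satisfies $\EX|\hat\nu-L_t|^2\le1/n$, since this holds on average over all such sets. Fix $h\in(0,1)$, and let $\bY$ be obtained from $\bX$ by applying $P_h^{\hat\nu}$ independently to each coordinate. Conditioning on $\bX^A$ changes entropies by at most $n\log d$. So Proposition~\ref{prop:compare}(ii), applied from time $t$ conditionally on $\bX^A$, gives
\[
  s_N(t+h)-s_N(t)=\frac1N\big[S(\bY\,|\,\bX^A)-S(\bX\,|\,\bX^A)\big]+o(1).
\]
We replace the coordinates one at a time. With $\bZ^i:=(\bX^A,Y^1,\dots,Y^{i-1},X^{i+1},\dots,X^N)$, the bracket equals
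\[
  \sum_i\big[S(Y^i\,|\,\bZ^i)-S(X^i\,|\,\bZ^i)\big].
\]
The terms with $i\in A$ contribute $O(n)$. For $i\notin A$, the variables $X^i$ and $\bZ^i$ are independent given $\bX^{-i}$. Hence the conditional laws of $X^i$ and $Y^i$ given $\bZ^i$ are $\EX[\rho^i|\bZ^i]$ and $\EX[\rho^i|\bZ^i]P_h^{\hat\nu}$. By \eqref{e:convex}, the $i$-th term is at most $\EX[S(\rho^iP_h^{\hat\nu})-S(\rho^i)]$. Letting $N\to\infty$, we find
\[
  s_\infty(t+h)-s_\infty(t)\le\EX\big[S(\rho P_h^\nu)-S(\rho)\big].
\]
Finally, $P^\nu_h=\mathrm{Id}+hQ(\nu)+O(h^2)$ uniformly in $\nu$, and $S$ is concave with modulus of continuity $Cr\ell(r)$. For small $h$, and uniformly in $\rho$ and $\nu$, this gives
\[
  S(\rho P^\nu_h)\le S\big(\rho+h\rho Q(\nu)\big)+Ch^2\ell(h)\le S(\rho)+h\,\sigma(\rho\,|\,\nu)+Ch^2\ell(h).
\]
Thus $\dot s_\infty(t)\le\EX\,\sigma(\rho\,|\,\nu)$, and \eqref{e:lsc} completes the proof.
\end{proof}

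\subsection{Main result}

Proposition~\ref{prop:approx} has the following converse, which is proved in Section~\ref{S:realize}. Here $W_1$ is the $L^1$-Wasserstein distance on $\cP(\cP(\cX))$.

\begin{proposition}[Realization of limit energies]\label{prop:realize}
For all $\MM$, $m\in\cM(\MM)$, $T>0$ and $N$, there is a solution to \eqref{e:master} with
\[
  W_1\big(L^N_\#\bc^N(0),\MM\big)+\sup_{t\le T}|E^N(t)-E_m(t)|\le C_T\eta_N .
\]
\end{proposition}

Let $\mathcal E^N_T\subset C([0,T])$ be the set of energies of all solutions to \eqref{e:master}. Let $\mathcal E_T\subset C([0,T])$ be the set of energies of all backward martingales.

\begin{theorem}[Mean-field limit for arbitrary initial data]\label{thm:main}
Let Assumption~\ref{ass} hold.
\begin{enumerate}[(a)]
\item Let $\bc^N$ be any solutions to \eqref{e:master} with $L^N_\#\bc^N(0)\rightharpoonup\CC(0)$. Then $L^N_\#\bc^N(t)\rightharpoonup\CC(t)$ for all $t\ge0$. Every subsequence has a further subsequence along which, for some $m\in\cM(\CC(0))$ and all $T>0$,
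\begin{equation}\label{e:main}
\begin{aligned}
  E^N&\to E_m&&\text{uniformly on }[0,T],\\
  D^N&\to D_m&&\text{uniformly on }[0,\infty),\\
  -\dot E^N(t)&\to\EX\,\cI\big(m_tP^\mu_t\,\big|\,c^\mu(t)\big)&&\text{in }L^1(0,T).
\end{aligned}
\end{equation}
\item Conversely, for every $\CC(0)$ and every $m\in\cM(\CC(0))$, there are solutions with $L^N_\#\bc^N(0)\rightharpoonup\CC(0)$ for which \eqref{e:main} holds along the whole sequence.
\item For every $T>0$, the Hausdorff distance in $C([0,T])$ satisfies
\[
  d_{\mathrm H}(\mathcal E^N_T,\mathcal E_T)\le C_T\big(N^{-1/2}+\eps_N\big).
\]
If $\eps_N=O(N^{-1/2})$, then also $\liminf_N\sqrt N\,d_{\mathrm H}(\mathcal E^N_T,\mathcal E_T)>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The first claim is contained in Lemma~\ref{lem:fluct}. By Lemma~\ref{lem:compact}, the laws of the martingales \eqref{e:mN} converge along a further subsequence to the law of some $m\in\cM(\CC(0))$. The same lemma and Proposition~\ref{prop:approx} show that $E^N\to E_m$ and $D^N\to D_m$ locally uniformly. By Corollary~\ref{cor:decay} and \eqref{e:Ddecay}, the second convergence is uniform on $[0,\infty)$. The last line of \eqref{e:main} follows from Proposition~\ref{prop:diss} and \eqref{e:dE}.

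(b) Apply Proposition~\ref{prop:realize} with horizons $T_N\to\infty$ growing so slowly that $C_{T_N}\eta_N\to0$. Then $L^N_\#\bc^N(0)\rightharpoonup\CC(0)$ and $E^N\to E_m$ locally uniformly. The other two limits in \eqref{e:main} are determined by $E_m$ and $\CC(0)$, so (a) gives them along the whole sequence.

(c) The upper bound combines Propositions~\ref{prop:approx} and~\ref{prop:realize}. The lower bound is Proposition~\ref{prop:lower} below.
\end{proof}

\begin{corollary}\label{cor:wp}
Let $\CC^N(t)$ be the solution of the Liouville equation started from $L^N_\#\bc^N(0)$. Then for $t\le T$,
\begin{equation}\label{e:wprate}
  -C_T\eta_N\le E^N(t)-\big(\FF(\CC^N(t))-\cF_0\big)\le\lambda^{\lfloor t\rfloor}D^N(0)+C_T\eta_N .
\end{equation}
If $L^N_\#\bc^N(0)\rightharpoonup\CC(0)$, then \eqref{e:wp} holds for all $t>0$ if and only if the data are well-prepared.
\end{corollary}

\begin{proof}
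Proposition~\ref{prop:approx} and \eqref{e:Ddecay} give \eqref{e:wprate}. Well-preparedness means $D^N(0)\to0$, so it implies \eqref{e:wp}. Conversely, if \eqref{e:wp} holds for $t>0$, then every limit $D_m$ in \eqref{e:main} vanishes on $(0,\infty)$. By continuity $D_m(0)=0$, and hence $D^N(0)\to0$.
\end{proof}

\section{Initial data with a prescribed limit energy}\label{S:realize}

This section proves Proposition~\ref{prop:realize}. We first construct a random initial law that has the right entropy on average, and then remove the randomness by convexity.

Assume for now that $\mu$ is deterministic, and write $P_t=P_t^\mu$. Let $t_k=kT/N$ for $0\le k\le N$. We reverse time by setting
\[
  M_0:=\mu,\quad R_0:=0,\qquad M_n:=m_{t_{N+1-n}},\quad R_n:=R(t_{N+1-n})\quad(1\le n\le N+1).
\]
Then $(M_n)$ is a martingale, and $(R_n)$ is nondecreasing by Lemma~\ref{lem:envelope}. Since $D_m\ge0$, formula \eqref{e:envelope} shows that at each grid time $t$,
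\begin{equation}\label{e:e}
  e(t):=\min_{0\le n\le N+1}\big\{R_n+\EX\,S(M_nP_t)\big\}=S(c^\mu(t))-D_m(t).
\end{equation}

Let $K_n$ be the smallest power of two with $K_n\ge e^{NR_n}$, so that $K_0=1$. Consider the rooted tree of depth $N+1$ in which every vertex of depth $n-1$ has $K_n/K_{n-1}$ children. It has $K_n$ vertices of depth $n$.

Independently for each $i\in\{1,\dots,N\}$, we attach labels $M^i_v\in\cP(\cX)$ to the vertices. The root has label $\mu$. Given the labels of depth less than $n$, those of depth $n$ are independent. Each such $M^i_v$ is drawn from the conditional law of $M_n$ given that $M_0,\dots,M_{n-1}$ equal the $i$-th labels of the ancestors of $v$. Along every branch we thus see $N$ independent copies of $(M_n)$. Write $\omega$ for the collection of all labels, and set
\[
  \bp^\omega:=\frac1{K_{N+1}}\sum_{\text{leaves }v}M_v^1\otimes\dots\otimes M_v^N .
\]

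\begin{lemma}\label{lem:code}
At every grid time $t$, we have $\big|\EX\,S(\bp^\omega P_t^{\otimes N})-Ne(t)\big|\le C\sqrt N$.
\end{lemma}

\begin{proof}
Let $V$ be a uniform leaf independent of $\omega$, and let $V_n$ be its ancestor of depth $n$, with $V_{N+1}=V$. Given $(\omega,V)$, let $\bY$ have law $\bigotimes_iM^i_VP_t$. Then $\bq^\omega:=\bp^\omega P_t^{\otimes N}$ is the law of $\bY$ given $\omega$, so $\EX\,S(\bq^\omega)=S(\bY\,|\,\omega)$. The $N$ families $((M^i_{V_n})_n,Y^i)$ are independent and identically distributed. By the martingale property,
\[
  \Law(Y^i\,|\,M^i_{V_0},\dots,M^i_{V_n})=M^i_{V_n}P_t .
\]
For every $n$, we therefore have
\[
  S(\bY\,|\,\omega)\le\log K_n+S(\bY\,|\,\omega,V_n)\le\log K_n+\sum_iS(Y^i\,|\,M^i_{V_n})=\log K_n+N\,\EX\,S(M_nP_t).
\]
Hence $S(\bY\,|\,\omega)\le Ne(t)+\log2$.

For the lower bound, put $Z^i_n:=-\log(M^i_{V_n}P_t)(Y^i)$, so that $\EX Z_n^i=\EX\,S(M_nP_t)$. Let $\mathcal B$ be generated by $V$, $\bY$ and the labels on the branch of $V$. Suppose that the deepest common vertex of the branches of $V$ and of a leaf $v$ is $V_n$. Given $\mathcal B$, the labels on the branch of $v$ below $V_n$ continue the martingale, independently for each $i$. Thus
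\[
  \EX\Big[\prod_i(M^i_vP_t)(Y^i)\,\Big|\,\mathcal B\Big]=\exp\Big(-\sum_iZ^i_n\Big).
\]
Such leaves form a fraction at most $1/K_n\le e^{-NR_n}$ of all leaves. Conditional Jensen's inequality gives
\begin{align*}
  -S(\bY\,|\,\omega)=\EX\log\bq^\omega(\bY)&\le\EX\log\sum_{n=0}^{N+1}\exp\Big(-NR_n-\sum_iZ_n^i\Big)\\
  &\le\log(N+2)-Ne(t)+\EX\max_n\sum_i\big(\EX Z^i_n-Z_n^i\big).
\end{align*}
The last term is at most $C\sqrt N$ by Lemma~\ref{lem:max}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:realize}]
To an initial law $\bp$ associate the point $\Phi(\bp):=(L^N_\#\bp,(E^N(t_k))_{k})$, and to $m\in\cM(\MM)$ the point $\Phi(m):=(\MM,(E_m(t_k))_k)$. We measure distances between such points by $W_1$ plus the maximum norm. Let $\cK$ be the convex hull of all $\Phi(\bp)$. It is a compact subset of a space of dimension at most $(N+1)^d+N+1$. We claim that
\begin{equation}\label{e:dist}
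  \operatorname{dist}(\Phi(m),\cK)\le C_T\eta_N .
\end{equation}

First let $\mu$ be deterministic. The point $\EX\,\Phi(\bp^\omega)$ lies in $\cK$. Since $\EX\,\bp^\omega=\mu^{\otimes N}$, we have $\EX\int|L^N-\mu|^2\,d\bp^\omega\le1/N$. So the first component of this point is within $N^{-1/2}$ of $\delta_\mu$. Moreover, the parameter $\eta$ of Proposition~\ref{prop:compare} for the initial law $\bp^\omega$ has mean at most $2\eta_N$. By part (ii) of that proposition and Lemma~\ref{lem:code}, the remaining components are within $C_T\eta_N$ of $U(c^\mu(t_k))-e(t_k)-\cF_0$. This equals $E_m(t_k)$ by \eqref{e:e}, which proves \eqref{e:dist} in this case.

By Lemma~\ref{lem:compact}, the left side of \eqref{e:dist} is a continuous convex function of the law of $m$. That law is the average of its conditional laws given $\mu$. Hence Jensen's inequality gives \eqref{e:dist} in general.

By Carath\'eodory's theorem, a point of $\cK$ nearest to $\Phi(m)$ has the form $\sum_{l\le n}w_l\Phi(\bp_l)$ with $n\le(N+1)^d+N+2$. Take $\bc^N(0):=\sum_lw_l\bp_l$. By \eqref{e:mix} and the linearity of \eqref{e:master}, $\Phi(\bc^N(0))$ is within $\frac1N\log n$ of that point. This proves the bound on $W_1$, and the bound on $E^N-E_m$ at the grid times.

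By \eqref{e:dE}, both $E_m$ and $E_{m^N}$ vary by at most $C_T\ell(1/N)/N$ between consecutive grid times. Since $|E^N-E_{m^N}|\le C_T\eta_N$ by Proposition~\ref{prop:approx}, the bound extends to $[0,T]$.
\end{proof}

\section{Optimality of the estimates}\label{S:sharp}

We first determine how much the initial energy says about the energy at a later time. We then show that the rate $N^{-1/2}$ cannot be improved.

\subsection{Range of the excess}

Fix $\MM$ and $t>0$, and let $\Theta$ be as in Example~\ref{ex:mart}. For $0\le u\le\Theta(0)$, define
\[
  B_t(u):=\max\big\{\EX\,\cH(\rho P_t^\mu\,|\,c^\mu(t)):\ \Law(\mu)=\MM,\ \EX[\rho\,|\,\mu]=\mu,\ \EX\,\cH(\rho\,|\,\mu)=u\big\}.
\]

\begin{proposition}\label{prop:range}
A pair $(u,v)$ is a limit of $(D^N(0),D^N(t))$ for solutions with $L^N_\#\bc^N(0)\rightharpoonup\MM$ if and only if
\[
  0\le u\le\Theta(0)\qquad\text{and}\qquad\big(u-\Theta(0)+\Theta(t)\big)_+\le v\le B_t(u).
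\]
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:main}, we must determine the set of pairs $(D_m(0),D_m(t))$ with $m\in\cM(\MM)$. The pairs that come from constant martingales form a compact convex set $\Gamma$, which contains $(0,0)$ and $(\Theta(0),\Theta(t))$. By the concavity of $S$ and by \eqref{e:convex}, every $(u,v)\in\Gamma$ satisfies
\[
  u\le\Theta(0),\qquad 0\le v\le\Theta(t),\qquad0\le u-v\le\Theta(0)-\Theta(t).
\]
Thus $B_t$, the upper boundary of $\Gamma$, is concave and maximal at the right endpoint, so it is nondecreasing. The function $u-B_t(u)$ is convex, nonnegative and zero at $0$, so it is nondecreasing too.

Let $m\in\cM(\MM)$. For every $s$ we have $(J(s,0),J(s,t))\in\Gamma$. By \eqref{e:envelope}, $D_m(0)\le J(0,0)\le\Theta(0)$ and
\[
  D_m(t)\ge J(0,t)-R(0)=D_m(0)-J(0,0)+J(0,t)\ge D_m(0)-\Theta(0)+\Theta(t).
\]
Moreover $0\le R(t)\le J(t,0)$, so the two monotonicity properties give
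\[
  D_m(t)=J(t,t)-R(t)\le B_t(J(t,0))-R(t)\le B_t\big(J(t,0)-R(t)\big)\le B_t(D_m(0)).
\]
Conversely, the set of pairs is convex by Lemma~\ref{lem:compact}. It contains the graph of $B_t$. It also contains $(\Theta(0)-\Theta(t),0)$, by \eqref{e:kink} with $\tau=t$. Hence it contains the whole region.
\end{proof}

\begin{remark}
Consider the Curie--Weiss model $\cX=\{-,+\}$, $U(\mu)=2\beta\mu_-\mu_+$, with Glauber rates $Q_{xy}=\sqrt{\pi_y/\pi_x}$. The uniform measure $\mu$ is stationary, and $P^\mu_t$ flips a spin with probability $p=(1-e^{-2t})/2$. Let $\mathsf h:[0,\frac12]\to[0,\log2]$ be the binary entropy, and put $p*r=p(1-r)+r(1-p)$. The map $u\mapsto\mathsf h(p*\mathsf h^{-1}(u))$ is convex \cite{WZ}. So for $\MM=\delta_\mu$ and every $\beta$, the range is
\[
  (u-\mathsf h(p))_+\le v\le\log2-\mathsf h\big(p*\mathsf h^{-1}(\log2-u)\big).
\]
This example also shows that the bound on $E^N-E_{m^N}$ in Proposition~\ref{prop:approx} cannot be uniform in time. Take $\beta>1$, $N$ even and $L_0=\mu$. Then $E_{m^N}\ge\cF(\mu)-\cF_0>0$ at all times, while $E^N(t)\to0$ as $t\to\infty$.
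\end{remark}

\subsection{Rate of convergence}

Limit energies can have corners, whereas $N$-particle energies are smooth on the time scale $N^{-1/2}$. This yields a lower bound in every model.

\begin{proposition}\label{prop:lower}
Assume $\eps_N=O(N^{-1/2})$. Let $T>0$ and $\int S\,d\MM>0$. Then there are $m\in\cM(\MM)$ and $c_0>0$ such that, for all large $N$, every solution to \eqref{e:master} satisfies
\[
  \sup_{t\le T}|E^N(t)-E_m(t)|\ge c_0N^{-1/2}.
\]
\end{proposition}

\begin{proof}
The function $\Theta$ is continuous and nonincreasing, and it is $C^1$ on $(0,\infty)$. Since $\Theta(0)>0$ and the entries of $P^\mu_T$ are bounded below, the proof of \eqref{e:doeblin} gives $\Theta(T)<\Theta(0)$. So there is $t_*\in(0,T)$ with $\gamma:=-\dot\Theta(t_*)>0$. Let $m$ be the martingale of \eqref{e:kink} with $\tau=t_*$. Writing $\Delta_hg:=g(t_*+h)+g(t_*-h)-2g(t_*)$, we have
\begin{equation}\label{e:corner}
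  \Delta_hE_m=\gamma h+o(h)\qquad\text{as }h\downarrow0 .
\end{equation}

Fix $\kappa\in(0,1)$ with $\kappa^2<t_*$ and put $h=\kappa N^{-1/2}$. Let $N$ be so large that $h\le\kappa^2/2$. Restart the particle system at time $t_*-\kappa^2$, condition on its empirical measure at that time, and apply Proposition~\ref{prop:compare}(i) with $t=\kappa^2$. Averaging the resulting measures preserves the Lipschitz bound on the logarithm, and relative entropy is jointly convex. We thus obtain a probability measure $\bq$ with
\[
  \Lip(\log\bq)\le C\ell(\kappa),\qquad\cH\big(\bc^N(t_*\pm h)\,\big|\,\bq\big)\le C(N\kappa^2\eta_N+1).
\]
Let $f=\log(\bq/\bpi^N)$ and $g(r)=\EX f(\bX_r)$. Then $\Lip f\le C\ell(\kappa)$ and
\[
  NE^N(r)=g(r)+\cH(\bc^N(r)\,|\,\bq).
\]

Let $\bar q$ bound the total jump rate of one particle, uniformly in $N$. Then $\bc^N(r)$ is the average of the probability measures $\bc^N(0)(\mathrm{Id}+\bQ^N/(\bar qN))^n$ over a Poisson variable $n$ of mean $\bar qNr$. Differentiating the Poisson weights gives
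\[
  \|\dot{\bc}^N(r)\|_1\le\frac1r\,\EX|n-\bar qNr|\le\sqrt{\bar qN/r}.
\]
Since $\|\bQ^Nf\|_\infty\le\bar qN\Lip f$, we get $|\ddot g(r)|=|\langle\dot{\bc}^N(r),\bQ^Nf\rangle|\le C\ell(\kappa)N^{3/2}r^{-1/2}$. Using also $\cH(\bc^N(t_*)\,|\,\bq)\ge0$, we conclude that
\[
  \Delta_hE^N\le C\Big(t_*^{-1/2}\ell(\kappa)\sqrt N\,h^2+\kappa^2\eta_N+\frac1N\Big)\le C'\kappa\ell(\kappa)\,h+\frac CN ,
\]
where $C'$ depends only on the model, $t_*$ and $\sup_N\sqrt N\eta_N$.

Choose $\kappa$ with $C'\kappa\ell(\kappa)\le\gamma/4$. By \eqref{e:corner}, $\Delta_h(E_m-E^N)\ge\gamma h/2$ for all large $N$, uniformly over solutions. The claim follows with $c_0=\gamma\kappa/8$.
\end{proof}

The next example shows that, under the hypotheses of \cite{EFLS}, the rates in Proposition~\ref{prop:approx} and in \eqref{e:wprate} are optimal even for independent and identically distributed initial data.

\begin{example}\label{ex:wp}
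Let $\cX=\{-1,1\}^2$ and $U=0$, and let $b(\nu)$ be the mean of the second coordinate under $\nu$. The second coordinate flips at rate $1$, and the first at rate $1+|b(\nu)|$. These rates are symmetric and Lipschitz. With $Q^N=Q$, the particle system is reversible for the uniform measure. Start with all first coordinates equal to $1$ and with independent uniform second coordinates.

Fix $t>0$ and put $\varphi(s):=\log2-\mathsf h((1-e^{-2s})/2)$. Given the paths of the second coordinates, the first coordinates at time $t$ are independent with mean $e^{-2\tau}$, where $\tau=t+\int_0^t|b(L_s)|\,ds$. Since conditioning reduces entropy, $E^N(t)\le\EX\,\varphi(\tau)$.

Under $c^{L_0}(t)$, the first coordinate has mean $e^{-2\tau'}$, where $\tau'=t+|b(L_0)|(1-e^{-2t})/2$. By subadditivity of entropy, $\FF(\CC^N(t))-\cF_0\ge\EX\,\varphi(\tau')$.

Each $b(L_s)$ is an average of $N$ independent uniform signs, and $\varphi$ is smooth on $[t,2t]$ with $\dot\varphi(t)<0$. Taylor's formula gives, for some $c_t>0$ and all large $N$,
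\[
  E^N(t)-\big(\FF(\CC^N(t))-\cF_0\big)\le\dot\varphi(t)\Big(t-\frac{1-e^{-2t}}2\Big)\EX|b(L_0)|+O\Big(\frac1N\Big)\le-\frac{c_t}{\sqrt N}.
\]
Since $D_m\ge0$, it follows that $E_m(t)-E^N(t)\ge c_tN^{-1/2}$ for every $m\in\cM(L^N_\#\bc^N(0))$.
\end{example}

\appendix

\section{Fluctuation estimate for the empirical measure}\label{S:fluct}

The following is a standard quantitative form of the theorem of Kurtz \cite{Kurtz}.

\begin{lemma}\label{lem:fluct}
For every $\mu\in\cP(\cX)$ and $t\le T$,
\[
  \EX|L_t-c^\mu(t)|^2\le C_T\big(\EX|L_0-\mu|^2+t\eta_N^2\big).
\]
If $L^N_\#\bc^N(0)\rightharpoonup\CC(0)$, then $L^N_\#\bc^N(t)\rightharpoonup\CC(t)$ for all $t\geq0$.
\end{lemma}

\begin{proof}
Write $c=c^\mu(t)$, and let $v(t)$ be the left side. A jump from $x$ to $y$ changes $L_t$ by $(\delta_y-\delta_x)/N$, and the total jump rate is at most $CN$. Hence
\[
  \dot v\le2\,\EX\big\langle L_t-c,\ L_tQ^N(L_t)-cQ(c)\big\rangle+\frac CN\le Cv+C\eps_N\sqrt v+\frac CN\le Cv+C\eta_N^2 .
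\]
Gronwall's lemma gives the estimate. Applying it conditionally on $L_0$ shows that $L_t-c^{L_0}(t)\to0$ in $L^2$. The second claim follows because $\mu\mapsto c^\mu(t)$ is continuous.
\end{proof}

\section{Maximal inequality for conditional information}\label{S:max}

The constant below does not depend on the length of the filtration. This is what keeps logarithmic factors out of Lemma~\ref{lem:code}.

\begin{lemma}\label{lem:max}
Let $\xi$ be an $\cX$-valued random variable, and let $\cG_0\subset\dots\subset\cG_k$ be $\sigma$-fields. Put $\rho_n=\Law(\xi\,|\,\cG_n)$ and $Z_n=-\log\rho_n(\xi)$. If $Z^1,\dots,Z^N$ are independent copies of the process $Z$, then
\[
  \EX\max_{0\le n\le k}\sum_{i=1}^N(\EX Z_n-Z^i_n)\le C\sqrt N,
\]
where $C$ depends only on $d$.
\end{lemma}

\begin{proof}
Let $Z^*=\max_nZ_n$. We bound its tail by the argument of Chung \cite{Chung}. Let $\tau_y$ be the first $n$ with $\rho_n(y)<e^{-u}$. Then $\PP[\xi=y,\tau_y\le k]=\EX[\rho_{\tau_y}(y);\tau_y\le k]\le e^{-u}$. Hence $\PP[Z^*>u]\le de^{-u}$ and $\|Z^*\|_2^2\le2d$.

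On $\{\xi=y\}$, concavity gives
\[
  \EX[Z_{n+1}\,|\,\cG_n,\xi]=\frac{\EX[-\rho_{n+1}(y)\log\rho_{n+1}(y)\,|\,\cG_n]}{\rho_n(y)}\le Z_n .
\]
So $Z$ is a nonnegative supermartingale in the filtration enlarged by $\xi$. Write $Z=W-A$, where $W$ is a martingale and $A$ is predictable and nondecreasing with $A_0=0$. Then $\EX[A_k-A_n\,|\,\cG_n,\xi]\le Z_n$, and therefore
\[
  \EX A_k^2\le2\,\EX\sum_{n<k}(A_{n+1}-A_n)(A_k-A_n)\le2\,\EX[A_kZ^*].
\]
Thus $\|A_k\|_2\le2\|Z^*\|_2$ and $\|W_k\|_2\le3\|Z^*\|_2$. By Doob's inequality,
\[
  \EX\max_n\sum_i(\EX W_n-W_n^i)\le2\sqrt N\,\|W_k\|_2 .
\]

For the increasing part, let $g_1,\dots,g_N$ be independent standard Gaussians. Symmetrization \cite[Chapters 6 and 7]{Vershynin} gives
\[
  \EX\max_n\sum_i(A^i_n-\EX A_n)\le\sqrt{2\pi}\ \EX\max_n\sum_ig_iA^i_n .
\]
Condition on the $A^i$ and put $v_n=\sum_i(A^i_n)^2$. For $n\le n'$ we have $\sum_i(A^i_{n'}-A^i_n)^2\le v_{n'}-v_n$. So the increments of the Gaussian process $\sum_ig_iA_n^i$ have no larger variance than those of a Brownian motion observed at the times $v_n$. By the Sudakov--Fernique inequality \cite[Chapter 7]{Vershynin}, its expected maximum is at most that of the Brownian motion, hence at most $\sqrt{v_k}$. Finally, $\EX\sqrt{v_k}\le\sqrt N\,\|A_k\|_2$. Adding the two parts proves the lemma.
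\end{proof}

\end{document}
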